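# Wavefront Sensing from a Single Image: Uniqueness for Pupils with Corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Focal-plane wavefront sensing seeks the field in the pupil of an optical system from the modulus of its Fourier transform. We prove that a single image determines *every* field that is smooth in the closed pupil and nonzero on its boundary, in two settings. The first is the annular telescope pupil with radial vanes. The number, widths and directions of the vanes are arbitrary, except that we exclude a single pair of equal opposite vanes. Amplitude and phase are then determined up to a constant phase and, if the pupil is centrally symmetric, the twin image. The second setting consists of the piecewise smooth convex pupils without a centre of symmetry, other than polygons. Here uniqueness holds if and only if the pupil has a corner and is not bounded by two parallel segments and two further arcs. In particular, asymmetry alone does not guarantee uniqueness, even if the amplitude is known.

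## 1. Introduction

Focal-plane wavefront sensing infers the aberrations of an optical system from images of a point source. It was used to diagnose the primary mirror of the Hubble Space Telescope and is now a standard tool in telescope alignment [9, 19].

We study the Fraunhofer model

$$I_f(\xi)=\Big|\int_\Omega f(x)e^{-i\xi\cdot x}\,dx\Big|^2,\qquad \xi\in\mathbb R^2. \tag{1.1}$$

Here $\Omega\subset\mathbb R^2$ is the known pupil, $f=|f|e^{i\varphi}$ is the unknown field, $\varphi$ is the wavefront, and $I_f$ is the observed point spread function. A defocused image has the same form, with $f$ multiplied by a known quadratic phase factor.

### Motivation

The image is unchanged if $f$ is multiplied by a unimodular constant or replaced by its *twin* $f^*(x)=\overline{f(-x)}$. The twin is supported in $-\overline\Omega$, so it can be ruled out when the pupil has no centre of symmetry. This is the rationale for asymmetric-pupil sensors [1, 5, 20].

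Whether further ambiguities exist has been discussed since the early work on phase retrieval [10, 12]. Generic uniqueness theorems do not decide this, since the wavefronts of most interest, such as flat ones or sums of a few Zernike modes, are not generic. We therefore ask: *for which pupils does one image determine every smooth field?*

### Contributions

Theorem 4.3 gives uniqueness for annular pupils with vanes, including the usual three-vane and four-vane designs. The amplitude need not be known, and the relative phases of the separate sectors are determined as well. Theorem 4.4 characterizes the asymmetric, non-polygonal convex pupils for which uniqueness holds.

The proofs study the zeros of the Fourier transform within logarithmic distance of a real ray. At this scale the zeros follow a planar graph that depends only on the pupil. The poles of the quotient of two solutions must either avoid this graph or follow all of it. In the second case the graph has to be point symmetric. For symmetric pupils with vanes we show that the zeros along the graph belong to one irreducible component. Both arguments reduce the ambiguity to a rational multiplier, which the corners then exclude.

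### Related works

Ambiguities correspond to factorizations of the Fourier transform [2, 13]. For discrete images they are absent generically [14], and special supports exclude them altogether [7, 8]. Chimitt, Almuallem, Guo and Chan [5] deduce almost sure uniqueness for discrete asymmetric pupils.

In the continuous setting, Foley and Butts [10] proved uniqueness up to the twin on a uniformly illuminated disc, for phases spanned by the nine lowest Zernike polynomials. Klibanov [17] treated a class of phase objects on a square. Bianchi [3] used Kobayashi's asymptotics of the complex zeros [18] to recover smooth convex bodies from their Fourier modulus. Novikov and Xu [21, 22] constructed ambiguities from differential and difference operators, and our counterexamples are of their type. We know of no earlier uniqueness theorem covering all smooth fields on a pupil with curved boundary.

Several of our techniques have precedents. Hohage, Karimi and Müller [15] contradict a point symmetry forced by equal moduli with a condition on the support. They do this for convex hulls of supports, and we do it for the graph mentioned above. Logarithmic rescaling of Fourier transforms is due to Hörmander [16, §16.3]. Proposition 3.5 adapts the convexity of amoeba complements [11], and Lemma 3.4 adapts Shephard's argument for polytopes with triangular faces [23]. Corners play a similar role in scattering theory [4].

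### Outline

Section 2 fixes the setting, and Section 3 analyses the zeros of the Fourier transform. Section 4 describes the ambiguities and proves the uniqueness theorems. The asymptotic expansions are derived in Appendix A.

## 2. Forward problem

**Assumption 2.1.** The pupil $\Omega$ is a bounded open set, equal to the interior of its closure, and $\mathbb R^2\setminus\overline\Omega$ is connected. Its boundary is a finite union of disjoint Jordan curves, each consisting of finitely many compact $C^\infty$ arcs. A smooth closed curve counts as one arc without endpoints. Every arc is either a segment or *curved*, which means that its curvature vanishes nowhere, endpoints included. Where two arc ends meet, their tangent lines are different.

These meeting points are the *corners*, and $V$ denotes the set of corners.

**Definition 2.2.** Let $0<\rho<1$ and $n\ge1$. For unit vectors $d_j$ and numbers $0<w_j<\rho$ put
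$$H_j=\{x:\ x\cdot d_j\ge0,\ |x\cdot d_j^\perp|\le w_j\},\qquad j=1,\dots,n.$$
Suppose that the *vanes* $H_j\cap\{\rho\le|x|\le1\}$ are pairwise disjoint. Then $\Omega=\{\rho<|x|<1\}\setminus\bigcup_jH_j$ is a *vaned pupil*, and the part of $\partial\Omega$ on the unit circle is its *rim*.

Vaned pupils satisfy Assumption 2.1.

A field $f$ is *admissible* if $f\in C^\infty(\overline\Omega)$ and $f$ has no zero on $\partial\Omega$. We extend it by zero. Throughout, $f$ and $g$ are admissible, and $F$ and $G$ are their transforms,
$$F(\zeta)=\int_\Omega f(x)e^{-i\zeta\cdot x}\,dx,\qquad\zeta\in\mathbb C^2 .$$
For an entire function $H$ we write $Z(H)$ for its zero set and $H^*(\zeta)=\overline{H(\bar\zeta)}$. Thus $F^*$ is the transform of $f^*$. If $I_f=I_g$ on a nonempty open set, analytic continuation gives
$$FF^*=GG^*. \tag{2.1}$$

The set $Z(F)$ is a locally finite union of irreducible analytic curves, which we call its *components*. A connected set of zeros at which $dF\ne0$ lies in one component and meets no other, and $F$ vanishes to first order on that component. We refer to [6] for these facts and for the maximum principle on analytic sets.

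Let $\mathcal P$ be the union of the components on which $F$ vanishes to higher order than $G$. Then $G/F$ is holomorphic outside $\mathcal P$, and (2.1) implies
$$\mathcal P\subset Z(F)\cap Z(G^*). \tag{2.2}$$

## 3. Zeros of the Fourier transform

### 3.1. Asymptotic expansions

A unit vector $u$ is *regular* if it is not orthogonal to the tangent of an arc at one of its endpoints. For regular $u$, let $T(u)$ be the finite set of boundary points whose tangent is orthogonal to $u$. Put
$$S(u)=T(u)\cup V,\qquad m_p=\tfrac32\ \text{ for }p\in T(u),\qquad m_p=2\ \text{ for }p\in V.$$
We call a regular direction $u$ *good* if the following conditions hold.

- **(G1)** $T(u)$ is nonempty and lies on a line that is not parallel to any line through two corners.
- **(G2)** $S(u)$ is not contained in a line.
- **(G3)** The map $x\mapsto x\cdot u$ is injective on $S(u)$.

If $u$ is good, so is $-u$. For a vaned pupil $T(u)\subset\{\pm u,\pm\rho u\}$, so all but finitely many $u$ with $T(u)\neq\emptyset$ are good.

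At a corner $v$, let $e,e'$ be the unit tangents of the two arcs, pointing away from $v$. Define
$$\kappa_v(\zeta)=\mp\frac{f(v)\,|\det(e,e')|}{(\zeta\cdot e)(\zeta\cdot e')},$$
with the upper sign if the interior angle is less than $\pi$. The next three lemmas are proved in Appendix A.

**Lemma 3.1.** *Let $u$ be regular. There are constants $c_p\ne0$, with $c_v=\kappa_v(u)$ for $v\in V$, such that for all $K,k>0$*
$$F(\zeta)=\sum_{p\in S(u)}(c_p+o(1))\,\lambda^{-m_p}e^{-i\zeta\cdot p}+O(\lambda^{-k})$$
*as $\lambda\to+\infty$, uniformly for $|\zeta-\lambda u|\le K\log\lambda$.*

**Lemma 3.2.** *Let $u$ be good, and let $p\in S(u)$ maximize $x\cdot u$. There are $K>0$ and $C\neq0$ such that*
$$F(\lambda u)=(C+o(1))\,\lambda^{-m_p}e^{-i\lambda u\cdot p}\qquad\text{as }|\lambda|\to\infty,\quad \operatorname{Im}\lambda\ge K\log|\lambda| .$$

**Lemma 3.3.** *Suppose that $v=0$ and $v'=(\ell,0)$ are corners and that $\overline\Omega\setminus\{v,v'\}\subset\{x_2<0\}$. Let $C>0$, and let $\Lambda\subset\mathbb C$ be a compact set containing no pole of $\kappa_v(1,\cdot)$ or $\kappa_{v'}(1,\cdot)$. There is $K_0$ such that*
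$$F(\zeta)=\kappa_v(\zeta)+\kappa_{v'}(\zeta)e^{-i\ell s}+O(\sigma^{-3})\qquad\text{as }\sigma\to+\infty,$$
*uniformly for $\zeta=(s,t)$ with $|s-\sigma|\le C$, $t\in\sigma\Lambda$ and $\operatorname{Im}t\ge K_0\log\sigma$.*

### 3.2. Limit sets of zeros

For good $u$ define
$$N_u(y)=\max_{p\in S(u)}(p\cdot y-m_p),\qquad y\in\mathbb R^2 .$$
Let $\Gamma_u$ be the set of $y$ at which the maximum is attained more than once. It depends only on the pupil, and $\Gamma_{-u}=\Gamma_u$.

**Lemma 3.4.** *Let $u$ be good.*

(i) *$\Gamma_u$ is a connected graph with at least one vertex and finitely many edges, which are segments or rays. Exactly three edges meet at each vertex, and their directions do not lie in a closed half-plane.*

(ii) *Suppose that $\Gamma_u=-\Gamma_u$, and let $x_0(u)$ be the midpoint of $\operatorname{conv}T(u)$. Then $2x_0(u)-v\in V$ for every corner $v$ that is a vertex of $\operatorname{conv}S(u)$.*

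*Proof.* **Part (i).** The regions on which $N_u$ is affine are convex polygons. By (G2) none of them contains a line, so $\Gamma_u$ is connected and has a vertex.

Let $y$ be a vertex and $J\subset S(u)$ the set of maximizers at $y$. Then $J$ is not collinear, and the edges at $y$ point along the outer normals of $\operatorname{conv}J$. The maximizers at $0$ form $T(u)$, so $y\ne0$ by (G1). Hence $J\cap T(u)$ and $J\cap V$ lie on two lines orthogonal to $y$. Both sets are nonempty, and by (G1) one of them is a single point. Thus $\operatorname{conv}J$ is a triangle.

**Part (ii).** The convex functions $N_u(y)$ and $N_u(-y)$ are affine on the same regions. Their gradients jump across each edge by positive multiples of its normal. At a vertex the three jumps sum to zero, which determines them up to a common factor. Since $\Gamma_u$ is connected, $N_u(-y)-\mu N_u(y)$ is affine for some $\mu>0$.

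Replacing $y$ by $-y$ shows that $(1-\mu^2)N_u$ is affine, so $\mu=1$. Hence
$$N_u(-y)=N_u(y)-2x_0\cdot y$$
for some $x_0$. Near $y=0$ only $T(u)$ contributes, which gives $x_0=x_0(u)$. If a corner $v$ is a vertex of $\operatorname{conv}S(u)$, then $N_u(y)=v\cdot y-2$ on an open set. On the opposite set $N_u(y)=(2x_0-v)\cdot y-2$, so $2x_0-v\in V$. ∎

For $W\subset\mathbb C^2$, let $L_u(W)$ be the set of all $y\in\mathbb R^2$ for which there are $\lambda_n\to+\infty$ and $\zeta_n\in W$ with
$$|\zeta_n-\lambda_nu|=O(\log\lambda_n),\qquad \frac{\operatorname{Im}\zeta_n}{\log\lambda_n}\to y. \tag{3.1}$$

**Proposition 3.5.** *Let $u$ be good, and let $W$ be a union of components of $Z(F)$.*

(i) *$L_u(Z(F))\subset\Gamma_u$ and $L_u(Z(F^*))\subset-\Gamma_u$.*

(ii) *If $L_u(W)$ is nonempty, it contains every point of $\Gamma_u$ that is not a vertex.*

(iii) *If $L_u(W)=L_{-u}(W)=\emptyset$, then $W\cap\mathbb Cu$ is finite.*

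*Proof.* **Part (i).** Along a sequence satisfying (3.1), the term of $p$ in Lemma 3.1 has modulus $\lambda_n^{p\cdot y-m_p+o(1)}$. If $y\notin\Gamma_u$, one term exceeds all the others by a power of $\lambda_n$, so $F(\zeta_n)\ne0$ for large $n$. The second inclusion follows by conjugation.

**Part (ii).** Write $L=L_u(W)$. We first show that
$$L\cap U\subset\operatorname{conv}(L\cap\partial U) \tag{3.2}$$
for every bounded open $U\subset\mathbb R^2$ such that $\partial U\cap\Gamma_u$ is finite.

Suppose that $y_0\in L\cap U$ violates (3.2). Choose an affine function $A$ with $A(y_0)=1$ and $A\le-1$ on $L\cap\partial U$. Let $\zeta_n,\lambda_n$ be as in (3.1) for $y_0$, and introduce coordinates
$$x+iy=\frac{\zeta-\operatorname{Re}\zeta_n}{\log\lambda_n},\qquad x,y\in\mathbb R^2.$$
The function $\psi=A(y)+\varepsilon(|y|^2-|x|^2)$ is pluriharmonic. Fix $\varepsilon>0$ with $\varepsilon|y|^2\le\frac12$ on $\overline U$. Then fix $R$ such that $\psi<0$ for $|x|=R$ and $y\in\overline U$.

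For large $n$ we have $\psi(\zeta_n)>0$. By the maximum principle, $\psi$ is also positive at a point of $W$ on the boundary of $\{|x|<R,\ y\in U\}$. At this point $y\in\partial U$ and $A(y)>-\frac12$. Passing to a subsequence, we obtain a point of $L\cap\partial U$ with $A\ge-\frac12$. This contradiction proves (3.2).

Now choose $U$ thin, so that $U\cap\Gamma_u$ is an open segment of one edge. By (3.2), if $L$ contains an interior point of an edge, it contains all of them. Next choose $U$ so that $U\cap\Gamma_u$ consists of a vertex and initial segments of its three edges. By Lemma 3.4(i), this set lies in the interior of the triangle spanned by its three endpoints. So if it meets $L$, all three endpoints belong to $L$. The claim follows because $\Gamma_u$ is connected.

**Part (iii).** Apply Lemma 3.2 to $u$ and $-u$. The zeros of $\lambda\mapsto F(\lambda u)$ are isolated, and the large ones satisfy $|\operatorname{Im}\lambda|\le K\log|\lambda|$. Infinitely many of them in $W$ would produce a point of $L_u(W)$ or $L_{-u}(W)$. ∎

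### 3.3. Symmetric pupils with vanes

**Proposition 3.6.** *Let $\Omega=-\Omega$ be a vaned pupil with two non-parallel vanes. Then $Z(F)$ has a component $W_0$, on which $F$ vanishes to first order, such that the union $W'$ of all other components satisfies $L_u(W')=\emptyset$ for every good $u$.*

*Proof.* Fix a vane and two good directions $u,u'$ on the same side of its axis, possibly equal. After a Euclidean motion, the two corners of this vane on the rim are $v=0$ and $v'=(\ell,0)$ with $\ell>0$. Moreover, $\overline\Omega\setminus\{v,v'\}\subset\{x_2<0\}$, and we can arrange that $u_1,u_1'>0$. Write $\zeta=(s,t)$.

*Step 1: Sheets of zeros.* Put $\tau=u_2/u_1$ and $\tau'=u_2'/u_1'$. Let $\Lambda$ be the polygonal path through $\tau$, $\tau+i$, $\tau'+i$, $\tau'$. The zeros and poles of
$$r=\kappa_{v'}(1,\cdot)/\kappa_v(1,\cdot)$$
are real and correspond to non-regular directions. Hence there is a holomorphic function $\theta$ near $\Lambda$ with $e^{i\ell\theta}=-r$. Put
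$$s_n=2\pi n/\ell,\qquad X_n=-i\ell\big(s-s_n-\theta(t/s_n)\big),\qquad \Phi=F/\kappa_v .$$

By (G1), $T(u)$ has a unique highest point $p$. Write $p_2=-\beta<0$. Suppose that
$$X_n=O(1),\qquad t=s_n\tau+O(\log s_n),\qquad \operatorname{Im}t\ge(2\beta)^{-1}\log s_n-O(1).$$
Then only the terms of $v$, $v'$ and $p$ survive in Lemma 3.1 with $\lambda=s_n/u_1$. With a constant $\gamma\ne0$ we obtain
$$\Phi=1-e^{X_n}+\gamma s_n^{1/2}e^{-i\zeta\cdot p}+o(1). \tag{3.3}$$

Consider the rectangle
$$Q_n(u)=\{t:\ |\operatorname{Re}t-s_n\tau|\le K\log s_n,\ \ (2\beta)^{-1}\log s_n+M\le\operatorname{Im}t\le K\log s_n\},$$
define $Q_n(u')$ analogously, and let
$$\mathcal T_n=Q_n(u)\cup Q_n(u')\cup\big(s_n\Lambda\cap\{\operatorname{Im}t\ge K\log s_n\}\big).$$
For large $K$ and $n$ this set is connected.

For $t\in Q_n(u)$ and $|X_n|\le1$, the third term in (3.3) is $O(e^{-\beta M})$. We can therefore fix $M$ such that, for every large $K$ and all $n\ge n_0(K)$,
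$$|\Phi-(1-e^{X_n})|<\tfrac14\qquad\text{for }t\in\mathcal T_n,\ |X_n|\le1 .$$
This follows from (3.3) on the rectangles and from Lemma 3.3 on the rest of $\mathcal T_n$.

On $|X_n|=1$ we have $|1-e^{X_n}|\ge3-e>\frac14$. By Rouché's theorem, $F(\cdot,t)$ has exactly one zero with $|X_n|\le1$ for each $t\in\mathcal T_n$, and this zero is simple. These zeros form a connected graph $\Sigma_n$ over $\mathcal T_n$ on which $dF\neq0$.

*Step 2: Neighbouring sheets lie in the same component.* Use the affine coordinates
$$X=-i\ell\big(s-s_n-\theta(\tau)\big),\qquad Y=-i\zeta\cdot p+\log(\gamma s_n^{1/2}).$$
Choose the branch of the logarithm such that $\operatorname{Re}t=s_n\tau+O(1)$ at $X=Y=0$. By (3.3), $\Phi\to1-e^X+e^Y$ locally uniformly as $n\to\infty$.

Let $e^Y$ run along a loop in $\mathbb C\setminus\{0,-1\}$ that starts at a small $\varepsilon>0$, winds once clockwise around $-1$, and has winding number zero around $0$. Then $Y$ returns to $\log\varepsilon$. The simple zero $X=\log(1+e^Y)$ of the limit function moves from $\log(1+\varepsilon)$ to $\log(1+\varepsilon)-2\pi i$. By Hurwitz's theorem, for large $n$ there is a nearby path of zeros of $F$ on which $dF\ne0$.

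At both ends of this path,
$$\operatorname{Im}t=(2\beta)^{-1}\log s_n+\beta^{-1}|\log\varepsilon|+O(1),$$
where $O(1)$ does not depend on $\varepsilon$. If $\varepsilon$ is small enough, the path therefore starts on $\Sigma_n$ and ends on $\Sigma_{n+1}$.

Thus all $\Sigma_n$ with large $n$ lie in one component $W_0$, on which $F$ vanishes to first order. The rectangles increase with $K$, so $W_0$ does not depend on $K$.

*Step 3: The other components.* Let $W'$ be their union, and suppose that $L_u(W')\neq\emptyset$. Fix $y_2>1/(2\beta)$. At $y=(0,y_2)$ the maximizers in $N_u$ are exactly $v$ and $v'$. By Proposition 3.5(ii), $y\in L_u(W')$.

Along a corresponding sequence of zeros $(s,t)\in W'$, Lemma 3.1 gives $r(\tau)e^{-i\ell s}\to-1$. Hence these zeros eventually satisfy $|X_n|\le1$ and $t\in Q_n(u)$, for a fixed large $K$ and suitable $n\to\infty$. They then lie on $\Sigma_n$, which does not meet $W'$. This contradiction shows that $L_u(W')=\emptyset$. In the same way, $L_{u'}(W')=\emptyset$.

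*Step 4: Independence of the direction.* We have shown that each good $u$ has exactly one component $W(u)$ with nonempty limit set. Moreover, $W(u)=W(u')$ whenever $u$ and $u'$ lie on the same side of the axis of some vane.

The axes of two non-parallel vanes divide the unit circle into four arcs. Each arc contains a part of the rim, and hence good directions. Neighbouring arcs lie on the same side of one of the two axes. So $W(u)$ is the same for all good $u$. ∎

## 4. Uniqueness

### 4.1. Unavoidable ambiguities

**Remark 4.1** (Non-uniqueness caused by constant phases and twins). If $|c|=1$, then $I_{cf}=I_f$. If $\Omega=-\Omega$, then $f^*$ is admissible and $I_{f^*}=I_f$.

A convex pupil is called a *barrel* if its boundary consists of two parallel segments and two further arcs.

**Lemma 4.2** (Non-uniqueness caused by differential operators). *Let $\Omega$ be a barrel or any bounded open set with $C^\infty$ boundary. There is $f\in C^\infty(\overline\Omega)$ without zeros such that $I_{\bar f}=I_f$, although $\bar f$ is not a constant multiple of $f$. If the boundary is smooth and $\Omega=-\Omega$, one can arrange that $\bar f$ is not a multiple of $f^*$ either.*

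*Proof.* If the boundary is smooth, let $a=\varrho^2$, where $\varrho$ is a smooth defining function of $\Omega$, and put $f=\Delta a+ia$.

A barrel can be written as $\{0<x_2<h,\ \alpha_1(x_2)<x_1<\alpha_2(x_2)\}$ with smooth functions $\alpha_1<\alpha_2$ on $[0,h]$. In this case let $a=(x_1-\alpha_1)^2(x_1-\alpha_2)^2$ and $f=\partial_1^2a+ia$.

In both cases $a\ge0$, with $a>0$ in $\Omega$, and $f>0$ wherever $a=0$. So $f$ has no zeros and $\bar f/f$ is not constant. Integration by parts produces no boundary terms. The transforms of $f$ and $\bar f$ are therefore $(-|\xi|^2\pm i)\hat a$ in the first case and $(-\xi_1^2\pm i)\hat a$ in the second. They have the same modulus.

In the smooth symmetric case, $\bar f=cf^*$ forces $c=1$ on the boundary, so $a$ must be even. This can be avoided by the choice of $\varrho$. ∎

Since $|\bar f|=|f|$, knowledge of the amplitude does not remove this ambiguity. The lemma also shows that the next theorem fails for an annulus without vanes.

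### 4.2. Uniqueness of the inverse problem

**Theorem 4.3** (vaned pupils). *Let $\Omega$ be a vaned pupil whose vanes are not a single pair of opposite vanes of equal width. Let $f,g$ be admissible, and suppose that $I_f=I_g$ on a nonempty open set. Then there is a constant $c$ with $|c|=1$ such that*
$$g=cf,\qquad\text{or}\qquad \Omega=-\Omega\ \text{ and }\ g=cf^* .$$

**Theorem 4.4** (convex pupils). *Let $\Omega$ be a convex pupil satisfying Assumption 2.1 that is neither a polygon nor centrally symmetric. The following statements are equivalent.*

(a) *If $f,g$ are admissible and $I_f=I_g$ on a nonempty open set, then $g=cf$ with $|c|=1$.*

(b) *Statement (a) holds under the additional hypothesis $|f|=|g|$.*

(c) *$\Omega$ has a corner and is not a barrel.*

In particular, under uniform illumination of a pupil covered by Theorem 4.3 or Theorem 4.4(c), one image determines every smooth wavefront modulo $2\pi$. The only ambiguities are one additive constant and, for symmetric pupils, the replacement of $\varphi(x)$ by $-\varphi(-x)$.

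We prepare the proofs with two lemmas. Both assume (2.1).

**Lemma 4.5.** *Suppose that $L_u(\mathcal P)=L_{-u}(\mathcal P)=\emptyset$ for uncountably many good $u$. Then there are a polynomial $P$, coprime to $P^*$, and a constant $c$ with $|c|=1$ such that*
$$PG=cP^*F. \tag{4.1}$$
*The hypothesis holds if $\Gamma_u\ne-\Gamma_u$ for uncountably many good $u$.*

*Proof.* We begin with the last statement. By (2.2) and Proposition 3.5(i), $L_{\pm u}(\mathcal P)\subset-\Gamma_u$. If one of these sets is nonempty, Proposition 3.5(ii) gives $\Gamma_u\subset-\Gamma_u$, and hence $\Gamma_u=-\Gamma_u$.

Now let $u$ be as in the hypothesis, and put $R(\lambda)=G(\lambda u)/F(\lambda u)$. By Proposition 3.5(iii), $R$ has finitely many poles. Since $RR^*=1$, it has finitely many zeros. By Hadamard's theorem, $R$ is $e^{\alpha\lambda}$ times a rational function. We have $\operatorname{Re}\alpha=0$ because $|R|=1$ on the real axis. We have $\operatorname{Im}\alpha=0$ because, by Lemma 3.2, $R(iy)$ has a nonzero limit as $y\to+\infty$. So $R$ is rational.

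Hence, for some $d$ and infinitely many slopes $\tau$, the equation
$$p(\lambda)\,G(\lambda,\lambda\tau)=q(\lambda)\,F(\lambda,\lambda\tau)$$
has a nontrivial solution in polynomials $p,q$ of degree at most $d$. Comparing Taylor coefficients in $\lambda$ gives a linear system for $2d+2$ unknowns with coefficients in $\mathbb C[\tau]$. All its minors of size $2d+2$ vanish at infinitely many $\tau$, hence identically. The system thus has a nontrivial solution over $\mathbb C[\tau]$.

Substituting $\lambda=\zeta_1$ and $\tau=\zeta_2/\zeta_1$ and clearing denominators, we get $PG=QF$ with nonzero polynomials $P,Q$. We may take them coprime. By (2.1), $PP^*=QQ^*$, and therefore $Q=cP^*$ with $|c|=1$. ∎

**Lemma 4.6.** *Suppose that (4.1) holds with $P$ nonconstant and coprime to $P^*$, and that some curved arc ends at a corner. Then there is a direction $e$ such that every corner lies on a segment of $\partial\Omega$ parallel to $e$, and no curved arc has a tangent parallel to $e$.*

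*Proof.* We may assume $c=1$. Let $m=\deg P$, let $P_m$ be the principal part of $P$, and put $D=-i\nabla$.

*Step 1: A smooth potential.* The function $F/P=G/P^*$ is holomorphic outside the finite set $Z(P)\cap Z(P^*)$, hence entire. We use the following division theorem [16, Theorem 7.3.2 and §10.3]: if $F$ is the transform of a compactly supported $L^2$ function and $F/P$ is entire, then $F/P$ is again the transform of such a function. It yields a compactly supported $a\in L^2(\mathbb R^2)$ with
$$P(D)a=f,\qquad P^*(D)a=g\qquad\text{in }\mathbb R^2 .$$

Since $P$ and $P^*$ are coprime, the ideal they generate contains nonconstant polynomials $q_1(\zeta_1)$ and $q_2(\zeta_2)$. Each $q_j(D_j)a$ is a linear combination of derivatives of $f$ and $g$. Let $\mathbf a$ be the vector of the derivatives $D_1^{k}D_2^{l}a$ with $k<\deg q_1$ and $l<\deg q_2$. Away from $\partial\Omega$ it satisfies
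$$\partial_j\mathbf a=M_j\mathbf a+\mathbf b_j,\qquad j=1,2,$$
with commuting constant matrices $M_j$. Here $\mathbf b_j$ vanishes outside $\overline\Omega$ and is smooth up to the boundary in $\Omega$.

The gradient of $e^{-x_1M_1-x_2M_2}\mathbf a$ has the same two properties. As $\mathbb R^2\setminus\overline\Omega$ is connected, $a$ vanishes there. As $\Omega$ has Lipschitz boundary, $a|_\Omega\in C^\infty(\overline\Omega)$.

*Step 2: Behaviour along the arcs.* Let $\nu$ denote the unit normal. Call a segment *characteristic* if $P_m(\nu)=0$ on it. On every other arc, the points with $P_m(\nu)\ne0$ are dense.

Near such a point, suppose that the normal derivatives of $a$ of order less than $k$ vanish on the arc, where $k<m$. Then the most singular boundary layer in $P(D)a$ is a nonzero multiple of $(\partial_\nu^ka)\,\delta^{(m-1-k)}$. Since $P(D)a=f$ is a function, $\partial_\nu^ka=0$.

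By induction and continuity, all derivatives of $a$ of order less than $m$ vanish on the closed arc. At each of its points $x$ we thus have
$$a(x+y)=c_x(\nu\cdot y)^m+O(|y|^{m+1}),\qquad f(x)=(-i)^m\,m!\,c_xP_m(\nu). \tag{4.2}$$
Because $f(x)\ne0$, both $c_x$ and $P_m(\nu)$ are nonzero.

The two normals at a corner are linearly independent, so (4.2) cannot hold there for both arcs. Hence every corner lies on a characteristic segment.

*Step 3: The form of $P$.* Take a corner between a curved arc and a characteristic segment. Choose coordinates in which this corner is $0$ and the segment lies on the $x_1$-axis. Write
$$P=\sum_{j\le d}p_j(\zeta_1)\zeta_2^j,\qquad p_d\ne0 .$$
Suppose that $d\ge1$. The most singular layer of $P(D)a$ on the segment must vanish, which gives $p_d(D_1)a(\cdot,0)=0$. This is an ordinary differential equation of order less than $m$.

By (4.2) for the curved arc, $a(x_1,0)=c_0(\nu_1x_1)^m+O(|x_1|^{m+1})$ with $c_0\nu_1\neq0$. So $a(\cdot,0)$ is a nonzero solution with vanishing Cauchy data, which is impossible.

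Thus $P$ depends only on $\zeta_1$, and $P_m(\nu)=0$ holds exactly when $\nu_1=0$. The assertion follows from Step 2 with $e=(1,0)$. ∎

*Proof of Theorem 4.3.*

*Step 1: The case $\Omega\ne-\Omega$.* The rim determines the vanes, so it is not symmetric. There is therefore an interval of directions $u$ on the rim for which $-u$ is not on the rim. All but finitely many of them are good. For these, $u\in T(u)\subset\{u,\pm\rho u\}$, so $x_0(u)$ is a positive multiple of $u$.

The corners on the rim are vertices of $\operatorname{conv}S(u)$. By Lemma 3.4(ii), $\Gamma_u=-\Gamma_u$ would force $x_0(u)$ into the finite set $\frac12(V+V)$. This can happen for only finitely many $u$ in the interval. Lemma 4.5 now gives (4.1).

*Step 2: The case $\Omega=-\Omega$.* The vanes come in opposite pairs of equal width, so by hypothesis two of them are not parallel. Let $W_0$ be as in Proposition 3.6. By (2.1), $G$ or $G^*$ vanishes on $W_0$. Replacing $g$ by $g^*$ if necessary, we may assume that $G$ does.

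Since $F$ vanishes only to first order on $W_0$, this component is not part of $\mathcal P$. Hence $L_u(\mathcal P)=\emptyset$ for all good $u$, and Lemma 4.5 again gives (4.1).

*Step 3: $P$ is constant.* Otherwise Lemma 4.6 provides a unit vector $e$ parallel to all vanes. Then $e^\perp$ lies on the rim, and the tangent there is parallel to $e$. This contradicts the same lemma. So $G$ is a unimodular multiple of $F$. ∎

*Proof of Theorem 4.4.* Clearly (a) implies (b), and (b) implies (c) by Lemma 4.2. Assume (c).

*Step 1: Good directions.* Corners and points of curved arcs are extreme points of $\overline\Omega$, so no three of them are collinear. Let $\mathcal U$ be the set of regular $u$ such that $T(u)\ne\emptyset$ and $S(u)$ has at least three points.

If there are at least two corners, $\mathcal U$ contains every regular $u$ with $T(u)\neq\emptyset$. If there is only one, the boundary is a single curved arc that turns by more than $\pi$, so $T(u)$ has two points on an interval of directions. In both cases $\mathcal U$ is a nonempty finite union of open intervals.

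All but finitely many $u\in\mathcal U$ are good. Conditions (G2) and (G3) are clear. For (G1), suppose that $T(u)=\{x_+,x_-\}$, where $x_\pm$ has outer normal $\pm u$. As $u$ rotates, the derivative of $x_+-x_-$ is a positive multiple of $u^\perp$, while $(x_+-x_-)\cdot u>0$. So the direction of $x_+-x_-$ turns strictly monotonically.

*Step 2: Asymmetry of the graphs.* Suppose that $\Gamma_u=-\Gamma_u$ for all but countably many good $u$. Every corner is a vertex of $\operatorname{conv}S(u)$. By Lemma 3.4(ii), $V$ is symmetric about $x_0(u)$ for these $u$. Thus $x_0(u)$ is the centroid $x_0$ of $V$.

A corner cannot be the midpoint of $\operatorname{conv}T(u)$, so $V$ has at least two points. Then $x_0$ is not an extreme point, and $T(u)$ consists of two points symmetric about $x_0$. These pairs are dense in the curved arcs. Hence the union of $V$ and the curved arcs is symmetric about $x_0$, and so is its convex hull $\overline\Omega$. This contradicts the hypothesis.

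Therefore $\Gamma_u\ne-\Gamma_u$ for uncountably many good $u$, and Lemma 4.5 gives (4.1).

*Step 3: $P$ is constant.* Since $\Omega$ has a corner and is not a polygon, some curved arc ends at a corner. If $P$ were nonconstant, let $e$ be the direction from Lemma 4.6. Each of the two support lines parallel to $e$ would then contain a boundary segment, and every corner would be an endpoint of one of these two segments. So $\Omega$ would be a barrel. This proves (a). ∎

## 5. Conclusion and outlook

We have shown that one image determines every admissible field on a vaned telescope pupil, with one configuration of vanes left aside. We have also classified the asymmetric, non-polygonal convex pupils with this property. Asymmetry removes the twin, but corners are needed to remove the ambiguities generated by differential operators.

Our results do not cover polygons, centrally symmetric convex pupils with corners, or a single pair of equal opposite vanes. In the last case Step 4 of Proposition 3.6 does not apply. The examples in Lemma 4.2 have nonconstant amplitude. We therefore do not decide whether a uniformly illuminated pupil with smooth boundary, such as the unobstructed disc, determines every smooth wavefront up to the trivial ambiguities. Stability estimates, and their dependence on the widths of the vanes, are a further natural question.

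## Appendix A. Proofs of the asymptotic expansions

Let $h\in C^\infty(\overline\Omega)$, let $\omega$ be a real unit vector with $\zeta\cdot\omega\ne0$, and let $\nu$ be the outer normal. Applying the divergence theorem $k$ times gives
$$\int_\Omega he^{-i\zeta\cdot x}dx=-\sum_{j<k}\Big(\frac{-i}{\zeta\cdot\omega}\Big)^{j+1}\int_{\partial\Omega}(\omega\cdot\nu)(\partial_\omega^jh)\,e^{-i\zeta\cdot x}\,d\mathcal H^1+\Big(\frac{-i}{\zeta\cdot\omega}\Big)^{k}\int_\Omega(\partial_\omega^kh)\,e^{-i\zeta\cdot x}dx. \tag{A.1}$$
Where the tangential derivative of $\zeta\cdot x$ is comparable to $|\zeta|$, we can integrate by parts along the arcs. At a corner $v$ with tangents $e,e'$ and outer normals $\nu,\nu'$, the two leading endpoint terms add up to
$$\frac{h(v)}{\zeta\cdot\omega}\Big(\frac{\omega\cdot\nu}{\zeta\cdot e}+\frac{\omega\cdot\nu'}{\zeta\cdot e'}\Big)e^{-i\zeta\cdot v}=\frac{h(v)}{f(v)}\,\kappa_v(\zeta)\,e^{-i\zeta\cdot v}. \tag{A.2}$$

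*Proof of Lemma 3.1.* Use (A.1) with $\zeta=\lambda u$ and $\omega=u$. The stationary points of $u\cdot x$ on the arcs form $T(u)$. They are nondegenerate, they are not endpoints, and $u\cdot\nu=\pm1$ at each of them. The one-dimensional method of stationary phase [16, §7.7] and (A.2) give, for every integer $k$,
$$\int_\Omega he^{-i\lambda u\cdot x}dx=\sum_{p\in S(u)}\lambda^{-m_p}e^{-i\lambda u\cdot p}\sum_{j<k}\lambda^{-j}(\mathcal L_{p,j}h)(p)+O\big(\lambda^{-k}\|h\|_{C^{k'}}\big).$$
Here $k'$ depends only on $k$, the $\mathcal L_{p,j}$ are differential operators, and $\mathcal L_{p,0}$ is a nonzero constant.

Take $h=fe^{-iz\cdot x}$ with $z=\zeta-\lambda u$ and $|z|\le K\log\lambda$. Then $(\mathcal L_{p,j}h)(p)$ is $e^{-iz\cdot p}$ times a polynomial in $z$, so the terms with $j\ge1$ are $o(1)$ relative to the term with $j=0$. Moreover,
$$\|h\|_{C^{k'}}=O\big(\lambda^{KR}(\log\lambda)^{k'}\big),\qquad R=\max_{\overline\Omega}|x| .$$
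Since $k$ is arbitrary, the lemma follows. ∎

*Proof of Lemma 3.2.* By (G3), $p$ is the only maximum point of $x\cdot u$ on $\overline\Omega$. Let $B(\sigma)$ be the integral of $f$ over the line $x\cdot u=p\cdot u-\sigma$. The function $B$ is bounded and has compact support in $[0,\infty)$, and
$$e^{i\lambda u\cdot p}F(\lambda u)=\int_0^\infty B(\sigma)e^{i\lambda\sigma}d\sigma .$$
On some interval $[0,2\delta]$ we have $B(\sigma)=\sigma^{m_p-1}b(\sigma)$ with $b$ smooth and $b(0)\neq0$. At a corner this is immediate, and at a point of a curved arc it follows from the Morse lemma.

Let $\chi$ be a smooth cutoff that equals $1$ on $[0,\delta]$ and vanishes beyond $2\delta$. The contribution of $(1-\chi)B$ is $O(e^{-\delta\operatorname{Im}\lambda})$, which is $O(|\lambda|^{-3})$ if $K\ge3/\delta$.

The function $b(0)\sigma^{m_p-1}e^{-\sigma}$ contributes $b(0)\Gamma(m_p)(1-i\lambda)^{-m_p}$. Its difference with $\chi B$ is $\sigma^{m_p}$ times a smooth, exponentially decaying function. We integrate this difference by parts twice if $m_p=\frac32$ and three times if $m_p=2$. Its contribution is then $O(|\lambda|^{-2})$ or $O(|\lambda|^{-3})$, respectively, uniformly for $\operatorname{Im}\lambda\ge0$. ∎

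*Proof of Lemma 3.3.* By the choice of $\Lambda$, there are small discs around $v$ and $v'$ in which the tangential derivative of $\zeta\cdot x$ along each arc has modulus at least a constant times $\sigma$. Let $\chi$ be a smooth cutoff supported in these discs and equal to $1$ near $v$ and $v'$.

On the support of $(1-\chi)f$ we have $x_2\le-\delta$ for some $\delta>0$. This part contributes $O(e^{-\delta\operatorname{Im}t})$, which is $O(\sigma^{-3})$ for $K_0=3/\delta$.

The function $|e^{-i\zeta\cdot x}|$ is uniformly bounded on $\overline\Omega$. Apply (A.1) to $h=\chi f$ with $\omega=(1,0)$ and $k=3$, and integrate by parts twice along the arcs. This leaves the terms (A.2) at $v$ and $v'$ and a remainder $O(\sigma^{-3})$. ∎
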